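\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mb}{\mathbb}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathbb A}
\newcommand{\FG}{F_{\mathrm{GUE}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sa}{\mathsf a}
\newcommand{\sq}{\mathsf q}
\newcommand{\sn}{\mathsf n}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\dm}[1]{\frac{d#1}{2\pi i}}

\title{Sharp small time asymptotics of the one-point distribution\\ of periodic TASEP}
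\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik, Liu and Silva showed that the relaxation time limit of periodic TASEP with step initial condition, observed at the central location, approaches the GUE Tracy--Widom law as the scaled time $\tau$ tends to $0$, with error $O(e^{-\epsilon\tau^{-2/3}})$. We find the exact asymptotics of this error, uniformly over all locations and over heights bounded from below. At the central location and a fixed height it is $\exp(-(1+o(1))/(6\tau^2))$, and its prefactor is expressed through Painlev\'e II. We also follow the relative error into the left tail, up to an explicit critical curve on which a second Tracy--Widom factor appears. The proofs rest on an exact factorization of the distribution function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On the infinite line, the height of the totally asymmetric simple exclusion process (TASEP) with step initial condition has fluctuations given by the GUE Tracy--Widom distribution $\FG$. On a ring of size $L$ a different law appears at times of order $L^{3/2}$. It was computed by Prolhac \cite{Pr} and, rigorously, by Baik and Liu \cite{BL18}:
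\begin{equation}\label{eq:F}
F(\hat x;\tau,\gamma)=\oint \cE(z)\det(\I-\mb K_z)\frac{dz}{2\pi i z},\qquad \cE(z)=e^{\hat xA_1(z)+\tau A_2(z)+2B(z)} .
\end{equation}
Here $\hat x,\tau,\gamma$ are the scaled height, time and location, and the ingredients are recalled in Section~\ref{sec:def}. The function $F$ is even and $1$-periodic in $\gamma$. Throughout the paper $|\gamma|\le 1/2$ and
\[
\cF(x):=F(\hat x;\tau,\gamma),\qquad \hat x=\tau^{1/3}x-\frac{\gamma^2}{4\tau}.
\]
On the line the corresponding function is exactly $\FG(x)$, so $\FG-\cF$ measures the effect of the periodicity. Our aim is to evaluate this difference.

It was conjectured in \cite{BL18} that, as $\tau\to0$, $\cF$ tends to $\FG$ if $|\gamma|<1/2$ and to $\FG^2$ at the shock location $\gamma=1/2$. Baik, Liu and Silva \cite[Theorem 1.6]{BLS} proved the case $\gamma=0$, with the bound
\begin{equation}\label{eq:BLS}
|\cF(x)-\FG(x)|\le Ce^{-\epsilon\tau^{-2/3}}e^{-c(x-x_0)},\qquad x\ge x_0 .
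\end{equation}
They also found the leading term of $1-\cF(x)$ as $x\to\infty$ for fixed $\tau$ \cite[Theorem 1.7]{BLS}. Limit theorems for TASEP itself at times $t\ll L^{3/2}$ are in \cite{BL16}. More recently, Baik, Liao and Liu \cite{BLL} constructed the periodic KPZ fixed point for general initial conditions. Its convergence to the KPZ fixed point as the period grows was proved by Aggarwal, Corwin and Schmid \cite[Proposition 4.12]{ACS} and, at a fixed time and by another method, by Matetski and Remenik \cite[Theorem 1.3]{MR}. To our knowledge, the true size of the left side of \eqref{eq:BLS} has not been determined.

\subsection{Analytic structure of $F$}

Our first result takes the factor $\FG$ out of \eqref{eq:F}.

\begin{thm}[Factorization]\label{thm:fact}
For $x\in\R$, $\tau>0$, $0\le\gamma\le1/2$ and $0<|z|<1$,
\[
\cE(z)\det(\I-\mb K_z)=\FG(x)\,D(z),
\]
where $D(z)$ is the Fredholm determinant \eqref{eq:D}. Its kernel is built from the Lax pair of Painlev\'e II and depends only on $x$. The parameters $\tau,\gamma,z$ enter through an elementary weight.
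\end{thm}

The polylogarithms and the Bethe roots in \eqref{eq:F} are absent from $D$. Estimating \eqref{eq:F} directly for $\gamma\ne0$ requires tracking cancellations between exponentially large terms. The factorization performs these cancellations exactly.

Two earlier ideas lie behind it. Baik and Liu \cite{BL14} wrote the ratio of a discrete Toeplitz or Hankel determinant to its continuous version as a Fredholm determinant of a Christoffel--Darboux kernel. Our operator argument is modeled on the proof of the Borodin--Okounkov identity \cite{BO} by Jacobi's formula for complementary minors \cite{Bo}.

\subsection{Asymptotic properties of $F$}

\subsubsection{Small time limit}

Let $q$ be the Hastings--McLeod solution of $q''=xq+2q^3$, and put $E(x)=\exp(-\int_x^\infty q)$. For $w\ge0$, let $(f_w,g_w)$ be the unique bounded solution on $\R$ of
\[
f_w'=qg_w,\qquad g_w'=qf_w-wg_w,\qquad f_w(+\infty)=1 .
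\]
Up to normalization these are the functions of Baik and Rains \cite{BR}. Define
\begin{equation}\label{eq:H}
H(x,w)=\FG(x)\left(f_w(x)^2-q(x)\int_{-\infty}^xe^{-w(x-t)}f_w(t)g_w(t)\,dt\right).
\end{equation}
We show in Lemma~\ref{lem:pos} that $H>0$, that $H(x,w)\to\FG(x)$ as $w\to\infty$, and that
\[
H(x,0)=\FG(x)E(x)^2\big(1-q''(x)+2q(x)q'(x)\big).
\]
For $k\in\mb Z$ set
\[
y_k=x+\frac{k(k+2\gamma)}{4\tau^{4/3}} .
\]
Thus $\FG(y_k)$ is the distribution function on the line at height $\hat x$ and location $\gamma+k$.

\begin{thm}[Small $\tau$ limit with exact error]\label{thm:main}
Fix $x_0\in\R$ and $\tau_0>0$. There is $c>0$ such that
\begin{equation}\label{eq:main}
\FG(x)-\cF(x)=H\Big(x,\frac{|\gamma|}{2\tau^{2/3}}\Big)\Big(1-\FG(y_{-1})\FG(y_1)\Big)\Big(1+O\big(\tau^{2/3}e^{-c\sqrt{|x|}}\big)\Big)
\end{equation}
uniformly for $x\ge x_0$, $0<\tau\le\tau_0$ and $|\gamma|\le1/2$.
\end{thm}

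Both conjectured limits follow. So does the crossover between them: if $|\gamma|=\frac12-2y\tau^{4/3}$ with $y\ge0$ fixed, then $\cF(x)\to\FG(x)\FG(x+y)$. Since $1-\FG(y)\sim(16\pi y^{3/2})^{-1}e^{-\frac43y^{3/2}}$ as $y\to\infty$, we also obtain the following.

\begin{cor}\label{cor:fixed}
Fix $x\in\R$ and $|\gamma|<1/2$, and let $d=\sqrt{1-2|\gamma|}$. As $\tau\to0$,
\[
\FG(x)-\cF(x)\sim\frac{\tau^2}{2\pi d^3}\exp\Big(-\frac{d^3}{6\tau^2}-\frac{xd}{\tau^{2/3}}\Big)\times
\begin{cases}2H(x,0),&\gamma=0,\\ \FG(x),&\gamma\neq0.\end{cases}
\]
\end{cor}

\subsubsection{Right tail estimate}

The relative error in \eqref{eq:main} also tends to $0$ when $\tau$ is fixed and $x\to\infty$. Hence Theorem~\ref{thm:main} contains \cite[Theorem 1.7]{BLS}, makes it uniform in $\gamma$ and $\tau\le\tau_0$, and gives the next term for $|\gamma|<1/2$. Proposition~\ref{prop:right} gives the contributions of all the points $y_k$.

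\subsubsection{Left tail}

We finally ask how far the condition $x\ge x_0$ can be relaxed. The relevant scale is $x=-\sigma\tau^{-4/3}$. Set
\[
I(\sigma,\gamma)=\int_0^\infty\Big(p-\frac{|\gamma|}2-p\sqrt{p^2+2\sigma}\Big)_+dp ,
\]
and define $\lambda\in[0,1]$ and $\sigma_c=\sigma_c(\gamma)$ by
\begin{equation}\label{eq:crit}
|\gamma|=\frac{2\lambda^3}{(1+\lambda^2)^2},\qquad \sigma_c=\frac{1-\lambda^2}{2(1+\lambda^2)^2}.
\end{equation}
For $\sigma\ge0$, we have $I(\sigma,\gamma)>0$ exactly when $\sigma<\sigma_c$. Also $I(0,\gamma)=\frac16(1-2|\gamma|)^{3/2}$.

\begin{thm}[Range of the Tracy--Widom approximation]\label{thm:left}
Fix $|\gamma|<1/2$ and let $\tau\to0$.
\begin{enumerate}
\item[(a)] If $0\le\sigma<\sigma_c$ and $x=-\sigma\tau^{-4/3}$, then
\[
1-\frac{\cF(x)}{\FG(x)}=\exp\Big(-\frac{I(\sigma,\gamma)+o(1)}{\tau^2}\Big).
\]
The resulting upper bound on $|1-\cF/\FG|$ is uniform for $\sigma$ in compact subsets of $[0,\sigma_c)$.
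\item[(b)] If $\gamma\ne0$, $y\in\R$ and $x=-\sigma_c\tau^{-4/3}+y$, then
\[
\frac{\cF(x)}{\FG(x)}\to\FG\bigg(\Big(\frac{2\lambda^2}{3-\lambda^2}\Big)^{1/3}y\bigg).
\]
\end{enumerate}
\end{thm}

For $\gamma\ne0$, part (b) shows that the threshold $\sigma_c$ is optimal. The second factor $\FG$, which for bounded $x$ is visible only at the shock, continues into the left tail along the curve \eqref{eq:crit}. We do not treat $\sigma>\sigma_c$, or the critical window at $\gamma=0$.

\begin{cor}\label{cor:kol}
For $|\gamma|<1/2$,
\[
\lim_{\tau\to0}\tau^2\log\sup_{x\in\R}|\cF(x)-\FG(x)|=-\tfrac16(1-2|\gamma|)^{3/2}.
\]
\end{cor}

\subsection{Organization of the paper}

Section~\ref{sec:one} proves Theorem~\ref{thm:fact} and the properties of $H$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:small} for $x\le\frac12\tau^{-4/3}$ and in Section~\ref{sec:right} for larger $x$. Section~\ref{sec:left} proves Theorem~\ref{thm:left} and Corollary~\ref{cor:kol}.

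\section{One point distribution}\label{sec:one}

By evenness we assume $0\le\gamma\le1/2$. We use the notation
\[
a=\tau^{-2/3},\quad w=\frac{\gamma a}2,\quad \theta(u)=-\frac{u^3}3+xu,\quad G(u)=\frac a2(u+w)^2,\quad \omega=ze^{G},\quad \varphi=1-\omega .
\]
Then $0\le w\le a/4$ and $y_k=x+kaw+k^2a^2/4$. All unbounded contours are oriented upward.

\subsection{Definition of the distribution function}\label{sec:def}

We recall \cite[Lemma 1.1 and Section 2.2]{BLS}. The integral \eqref{eq:F} is over any circle $|z|=\mathrm{const}\in(0,1)$, and
\[
A_1=-\frac{\Li_{3/2}}{\sqrt{2\pi}},\qquad A_2=-\frac{\Li_{5/2}}{\sqrt{2\pi}},\qquad B(z)=\frac1{4\pi}\int_0^z\Li_{1/2}(y)^2\frac{dy}y .
\]
Moreover $\det(\I-\mb K_z)=\det(\I-\mb T_{-\gamma}\mb T_\gamma)$ on $L^2(0,\infty)$, where
\[
\mb T_\gamma(t,t')=\sum_{\substack{e^{-\xi^2/2}=z\\ \re\xi<0}}\frac{e^{-\frac\tau3\xi^3+\frac\gamma2\xi^2+(\hat x+t+t')\xi-Q(\xi)}}{-\xi},\qquad
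Q(\xi)=-\int_{i\R}\frac{\log(1-ze^{\eta^2/2})}{\eta-\xi}\frac{d\eta}{\pi i}.
\]

Let $\ell=\log\varphi$, and introduce the Wiener--Hopf factors
\begin{equation}\label{eq:ell}
\varphi_\mp=e^{\ell_\mp},\qquad \ell_\mp(u)=\pm\int_{-w+i\R}\frac{\ell(v)}{v-u}\dm v\quad\text{for }\mp\re(u+w)>0 .
\end{equation}
Substitute $\xi=\pm\tau^{-1/3}(u+w)$ in $\mb T_{\pm\gamma}$ and rescale $t,t'$ by $\tau^{1/3}$. Then $e^{-Q}$ becomes $\varphi_\mp^2$. The constants and the factors $e^{\pm w(t+t')}$ that appear cancel in the determinant. Since $1/\varphi$ has residue $-1/(a(u+w))$ at a zero $u$ of $\varphi$, both kernels become sums of residues.

Choose $v_0<-w$ with $|\omega(v_0)|>1$, and set
\[
\Lambda_-=\{v_0+te^{\pm3\pi i/4}:t\ge0\},\qquad \Lambda_+=-\Lambda_-,\qquad \Lambda=\Lambda_-\cup\Lambda_+ .
\]
For $v$ on or to the left of $\Lambda_-$ we have
\begin{equation}\label{eq:wedge}
|\omega(-v)|\ge|\omega(v)|\ge|\omega(v_0)| .
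\end{equation}
The residue theorem, applied with closing arcs on which $|\varphi|$ is bounded below, gives
\begin{equation}\label{eq:T}
\det(\I-\mb K_z)=\det(\I-T_+T_-),\qquad
T_\mp(t,t')=\Big(\int_{l_\mp}-\int_{\Lambda_\mp}\Big)e^{\pm(\theta(u)+u(t+t'))}\frac{\varphi_\mp(u)^2}{\varphi(u)}\dm u .
\end{equation}
Here $l_\mp$ is any vertical line in $\{\mp\re u>0\}\cap\{|\omega|<1\}$ that lies in the domain of $\varphi_\mp$.

\subsection{Painlev\'e II functions}

Let $\mathfrak h=L^2(0,\infty)$ and $\mathcal H=L^2(i\R,\dm u)$. On both spaces, $(\cdot,\cdot)$ is the \emph{bilinear} pairing and ${}^T$ is the corresponding transpose. The maps
\[
L_\mp\phi(u)=\int_0^\infty\phi(t)e^{\pm ut}dt
\]
are isometries from $\mathfrak h$ onto the Hardy spaces of the left and right half-planes, and $L_\pm^*=L_\mp^T$. On $i\R$ we have $|e^\theta|=1$, and $L_-^Te^\theta L_-=L_+^Te^{-\theta}L_+$ is the operator $\A$ with kernel $\ai(x+t+t')$.

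We use the following standard facts \cite{TW}. The operator $\A$ is trace class, $\|\A\|<1$, and $\det(\I-\A^2)=\FG(x)$. In particular $R=(\I-\A^2)^{-1}$ has norm at most $1/\FG(x)$. With $\sa=\ai(x+\cdot)$ and $\sq=R\sa$, one has $\sq(0)=q(x)$ and
\begin{equation}\label{eq:rules}
\partial_xR=-\sq\otimes\sq,\qquad \partial_x(\phi,R\chi)=-(R\phi)(0)\,(R\chi)(0)\quad\text{if $\phi,\chi$ are functions of $x+t$.}
\end{equation}
The function $q$ is positive and decreasing, and $q^2=|x|/2+O(x^{-2})$ as $x\to-\infty$ \cite{HM,TW}. Hence $q''$ is integrable and $q'$ is bounded.

Define $J:\mathfrak h\oplus\mathfrak h\to\mathcal H$ and two related operators by
\[
J=(e^{\theta/2}L_-,\ e^{-\theta/2}L_+),\qquad \mathsf C=J^*J=\begin{pmatrix}\I&\A\\ \A&\I\end{pmatrix},\qquad P=\I-J\mathsf C^{-1}J^* .
\]
Then $\det\mathsf C=\FG(x)$, and $P$ is the orthogonal projection onto the complement of the range of $J$.

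Let $e_u(t)=e^{ut}$. For $\re u<0$ let $c_u=L_-^Te^\theta L_+e_u$. Thus $\|c_u\|\le\|e_u\|=|2\re u|^{-1/2}$ and
\begin{equation}\label{eq:c}
c_u(t)=\int_0^\infty\ai(x+t-t')e^{ut'}dt'=e^{\theta(u)}e_u(t)-(\A e_{-u})(t).
\end{equation}
The last expression is entire in $u$. So are the functions (compare \cite{Ba})
\[
f(u)=1-(c_u,\sq),\quad g(u)=c_u(0)+(c_u,\A\sq),\quad \tf(u)=1+(e_u,\A\sq),\quad \tg(u)=(e_u,\sq).
\]
For $\re u<0$ we have $g(u)=(Rc_u)(0)$ and $\tf(u)=(Re_u)(0)$. From \eqref{eq:c},
\begin{equation}\label{eq:refl}
f(u)=\tf(-u)-e^{\theta(u)}\tg(u),\qquad g(u)=e^{\theta(u)}\tf(u)-\tg(-u)=e^{\theta(u)}f(-u).
\end{equation}
Finally let $\sn_u=e^{\theta/2}L_+e_u$ for $\re u<0$. Since $J^*\sn_u=(0,c_u)$,
\[
\rho(u,u'):=(\sn_u,P\sn_{u'})=\int_0^\infty c_u(-t)e^{u't}dt+(c_u,\A Rc_{u'}),\qquad \|P\sn_u\|^2=\|e_u\|^2-(c_{\bar u},Rc_u).
\]

\begin{lem}\label{lem:id}
The four functions, evaluated at $u$, satisfy
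\begin{equation}\label{eq:ode}
\partial_xf=qg,\quad \partial_xg=qf+ug,\quad \partial_x\tf=-q\tg,\quad \partial_x\tg=-q\tf-u\tg,\quad f\tf+g\tg=1 .
\end{equation}
For $u,v$ in the open left half-plane,
\begin{align}
(u-v)\rho(u,v)&=g(u)f(v)-f(u)g(v),\label{i1}\\
(u-v)(e_u,\A Re_v)&=\tg(u)\tf(v)-\tf(u)\tg(v),\label{i2}\\
1-(u-v)(c_u,\A Re_v)&=f(u)\tf(v)+g(u)\tg(v),\label{i3}\\
-(u+v)(c_u,Re_v)&=g(u)\tf(v)+f(u)\tg(v),\label{i4}\\
-(u+v)(e_u,Re_v)&=\tf(u)\tf(v)-\tg(u)\tg(v),\label{i5}\\
1+(u+v)(c_u,Rc_v)&=f(u)f(v)-g(u)g(v).\label{i6}
\end{align}
\end{lem}

\begin{proof}
We have $\partial_xc_u=\sa+uc_u$. The first rule in \eqref{eq:rules} and direct differentiation give
\begin{equation}\label{eq:der}
\begin{aligned}
\partial_x(Rc_u)&=uRc_u+f(u)\sq,&\qquad \partial_x(Re_u)&=-\tg(u)\sq,\\
\partial_x(\A c_u)&=-c_u(0)\sa,& \partial_x(\A e_u)&=-\sa-u\A e_u .
\end{aligned}
\end{equation}
The first line at $t=0$ gives the equations for $g$ and $\tf$. The second rule in \eqref{eq:rules} applies to $\sa$, $c_u$ and $e^{ux}e_u$, and gives the equations for $f$ and $\tg$.

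To obtain \eqref{i4}--\eqref{i6}, differentiate each pairing once by \eqref{eq:der} and once by the second rule, and equate the results. Next, \eqref{eq:der} yields
\begin{equation}\label{eq:drho}
\partial_x\rho(u,v)=v\rho(u,v)+g(u)f(v),\qquad \partial_x(e_u,\A Re_v)=-u(e_u,\A Re_v)-\tf(u)\tg(v).
\end{equation}
The left sides are symmetric in $u,v$, which gives \eqref{i1} and \eqref{i2}. Both sides of \eqref{i3} have $x$-derivative $(u-v)g(u)\tg(v)$ and tend to $1$ as $x\to\infty$. Setting $u=v$ there gives $f\tf+g\tg=1$.
\end{proof}

\begin{lem}\label{lem:pos}
For $\re u<0$ we have $|g|\le|f|$ and $|\tg|\le|\tf|$, and $f,\tf$ do not vanish. For every $w\ge0$ we have $(f_w,g_w)=(f(-w),g(-w))$, and at $u=-w$,
\begin{equation}\label{eq:pos}
0\le g\le f,\qquad E\le f\le1,\qquad 0\le2q\rho(u,u)\le f^2,\qquad H_0:=\frac{H(x,w)}{\FG(x)}=f^2-q\rho(u,u).
\end{equation}
Consequently, uniformly for $x\ge x_0$ and $w\ge0$,
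\begin{equation}\label{eq:Hb}
\tfrac12E(x_0)^2\le H_0\le1,\qquad 1-H_0\le\frac{Ce^{-x_+^{3/2}/2}}{1+w}.
\end{equation}
For $w=0$ we have $H_0=E^2(1-q''+2qq')$.
\end{lem}

\begin{proof}
Take $v=\bar u$ in \eqref{i5} and \eqref{i6}. The left sides are $2|\re u|(e_u,Re_{\bar u})\ge0$ and $2|\re u|\|P\sn_u\|^2\ge0$. Together with $f\tf+g\tg=1$, this proves the first statement.

Let $u=-w<0$. As a function of $x$, $f$ is real, has no zeros, and tends to $1$ at $+\infty$. So $f>0$. The ratio $\varrho=g/f\in[-1,1]$ solves
\begin{equation}\label{eq:ric}
\partial_x\varrho=q(1-\varrho^2)+u\varrho .
\end{equation}
Thus $e^{wx}\varrho$ is nondecreasing and tends to $0$ at $-\infty$, which gives $\varrho\ge0$. Now $0\le\partial_xf\le qf$ gives $E\le f\le1$. The bounded solution is unique because the Wronskian of two solutions is a multiple of $e^{-wx}$.

Since $|\rho(u,u)|\le1/(2w)$ for all $x$, equation \eqref{eq:drho} shows that $\rho(u,u)$ is the integral in \eqref{eq:H}. As $q$ decreases,
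\[
2q(x)\int_{-\infty}^xfg\,dt\le\int_{-\infty}^x\partial_t(f^2)\,dt\le f^2 .
\]
This proves \eqref{eq:pos} for $w>0$. It also bounds the tail of the integral in \eqref{eq:H} uniformly in $w$, so we may let $w\downarrow0$. For $w=0$ the solutions of the system are spanned by $(E,E)$ and $(1/E,-1/E)$. Hence $f=g=E$, and differentiation verifies $\int_{-\infty}^xE^2=(x+2q^2-2q')E^2$.

It remains to check the last bound in \eqref{eq:Hb}. For $w\le1$, use $f\ge E$ and $\rho(u,u)\le x_++1/(2q(0))$. For $w\ge1$, use $\rho(u,u)\le1/(2w)$, $|c_u|\le1/w$ and $\|\sq\|_{L^1}\le Ce^{-2x_+^{3/2}/3}$.
\end{proof}

\subsection{Integrable operator formula: proof of Theorem~\ref{thm:fact}}

Let $\Gamma$ be a vertical line with $\max(v_0,-a/2)<\re u\le0$, and let $\Sigma=\Gamma\cup\Lambda$. For $u\in\Gamma$ and $v\in\Lambda_-$ set
\begin{align*}
\Phi(u)&=(g(u),f(u)),&\Phi(v)&=(\tf(v),-\tg(v)),&\Phi(-v)&=(-\tg(v),\tf(v)),\\
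\mu(u)&=-\omega(u)e^{-\theta(u)},&\mu(v)&=\frac{e^{\theta(v)}}{1-\omega(v)},&\mu(-v)&=\frac{e^{\theta(v)}}{1-\omega(-v)} .
\end{align*}
Define
\begin{equation}\label{eq:D}
\begin{gathered}
K(\zeta,\zeta')=\frac{\Phi_1(\zeta)\Phi_2(\zeta')-\Phi_2(\zeta)\Phi_1(\zeta')}{\zeta-\zeta'},\\
D(z)=\sum_{n\ge0}D_n(z),\qquad D_n(z)=\frac1{n!}\int_{\Sigma^n}\det[K(\zeta_i,\zeta_j)]_{i,j=1}^n\prod_{j=1}^n\mu(\zeta_j)\dm{\zeta_j}.
\end{gathered}
\end{equation}
The functions $\tf,\tg$ and their derivatives are bounded in every left half-plane. By \eqref{eq:refl}, $f$, $g$ and their first derivatives are $O(1+|u|^2)$ for $-a/2\le\re u\le0$. The weight has at least Gaussian decay. So the series converges by Hadamard's inequality. By Cauchy's theorem it does not depend on the admissible choices of $\Gamma$ and $v_0$, and it is analytic in $z\ne0$.

It therefore suffices to prove the theorem for small $|z|$. We take $\Gamma=i\R$ and move the contour in \eqref{eq:ell} to $i\R$. We use two identities for bounded operators \cite{Eh}:
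\[
\det(e^{-X}e^{Y})=e^{\Tr(Y-X)},\qquad \det(e^{-X}e^{-Y}e^{X+Y})=e^{\frac12\Tr[X,Y]} .
\]
They hold when $Y-X$, respectively $[X,Y]$, is trace class. We also use that Hankel operators with Schwartz symbols are trace class.

\emph{Step 1: removing the Wiener--Hopf factors.} Put
\[
S_\mp=-\int_{\Lambda_\mp}e_{\pm v}\otimes e_{\pm v}\,\mu(v)\dm v,\qquad S=\begin{pmatrix}0&S_+\\S_-&0\end{pmatrix},\qquad M=J^*\varphi^{-1}J+S .
\]
Define $Y_\pm$ on $\mathfrak h$ by $L_\pm Y_\pm=\ell_\pm L_\pm$, and let $X_1=\diag(Y_+^T,Y_-^T)$ and $X_2=\diag(Y_-,Y_+)$. We have $\varphi=\varphi_-\varphi_+$ on $i\R$, and $Y_\mp^Te_{\pm v}=\ell_\mp(v)e_{\pm v}$ for $v\in\Lambda_\mp$. So \eqref{eq:T}, with $l_\mp$ moved to $i\R$, reads
\[
e^{X_1}Me^{X_2}=\begin{pmatrix}\I&T_+\\T_-&\I\end{pmatrix}.
\]
Hence $\det(Me^{X_2}e^{X_1})=\det(\I-\mb K_z)$. Note also that $Z_0:=X_1+X_2$ is the block diagonal part of $J^*\ell J$.

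\emph{Step 2: passing to the complementary subspace.} Let $P_+=L_+L_+^*$ and
\[
\Pi=\I-JJ^*=e^{-\theta/2}[e^\theta,P_+]e^{-\theta/2}.
\]
The kernel of $\Pi$ is continuous and equals $\theta'(u)$ on the diagonal. Since $\ell[e^\theta,P_+]=[\ell e^\theta,P_+]-[\ell,P_+]e^\theta$, the operator $\ell\Pi$ is trace class. As $P=\Pi-J(\mathsf C^{-1}-\I)J^*$, so is $\ell P$. The same holds for $P\ell$ and $\omega P$.

Let $\bar P=\I-P$, $\tilde S=J\mathsf C^{-1}S\mathsf C^{-1}J^*$ and $V=P+\varphi^{-1}\bar P+\tilde S$. Then
\[
\det(\I-\omega P+\varphi\tilde S)=\det(\varphi V)=\det(Ve^{\bar P\ell\bar P})\det(e^{-\bar P\ell\bar P}e^\ell)=\det(Ve^{\bar P\ell\bar P})\,e^{\Tr\ell P}.
\]
The operator $Ve^{\bar P\ell\bar P}$ is the identity on the range of $P$. Its compression to the range of $J$ is conjugate, by $J$, to $\mathsf C^{-1}Me^Z$, where $Z=\mathsf C^{-1}J^*\ell J$. Write
\[
Me^Z=(Me^{X_2}e^{X_1})(e^{-X_1}e^{-X_2}e^{Z_0})(e^{-Z_0}e^Z).
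\]
The off-diagonal blocks of $J^*\ell J$ are trace class Hankel operators. Thus
\[
\Tr(Z-Z_0)=\Tr\big((\mathsf C^{-1}-\I)J^*\ell J\big)=\Tr\ell\Pi-\Tr\ell P ,
\]
and we arrive at
\begin{equation}\label{eq:jac}
\FG(x)\det(\I-\omega P+\varphi\tilde S)=e^{\Tr\ell\Pi+\frac12\Tr[X_1,X_2]}\det(\I-\mb K_z).
\end{equation}

We evaluate the traces from $\ell=-\sum_{n\ge1}z^ne^{nG}/n$. First,
\[
\Tr\ell\Pi=\int_{i\R}\theta'\ell\dm u=-\sum_{n\ge1}\frac{z^n}{n\sqrt{2\pi na}}\Big(x-w^2+\frac1{na}\Big)=\hat xA_1+\tau A_2 .
\]
Second, each diagonal block of $[X_1,X_2]$ is a product of the two Hankel operators with kernels $\hat\ell(\pm(t+t'))$, where
\[
\hat\ell(t)=\int_{i\R}\ell(u)e^{ut}\dm u=-\sum_{n\ge1}\frac{z^ne^{-wt-t^2/(2na)}}{n\sqrt{2\pi na}} .
\]
Therefore
\[
\tfrac12\Tr[X_1,X_2]=\int_0^\infty t\,\hat\ell(t)\hat\ell(-t)\,dt=\frac1{2\pi}\sum_{n,m\ge1}\frac{z^{n+m}}{(n+m)\sqrt{nm}}=2B .
\]
So the exponential in \eqref{eq:jac} is $\cE(z)$.

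\emph{Step 3: identifying the kernel.} For $v\in\Lambda_-$ let $k_v=J\mathsf C^{-1}(0,e_v)$ and $k_{-v}=J\mathsf C^{-1}(e_v,0)$. Then
\[
\tilde S=-\int_\Lambda k_\zeta\otimes k_\zeta\,\mu(\zeta)\dm\zeta=:-k\mu k^T .
\]
As an operator from $L^2(\Lambda,|\mu||d\zeta|)$, $k\mu$ is trace class, because it factors through the smooth, rapidly decaying kernel $e^{vt}$. Since $Pk=0$, we have $(\I-\omega P)^{-1}\varphi k=k-(\I-\omega P)^{-1}\omega k$. Taking a Schur complement gives
\begin{equation}\label{eq:block}
\det(\I-\omega P+\varphi\tilde S)=\det\begin{pmatrix}\I-\omega P&\omega k\\-\mu k^T&\I-\mu k^Tk\end{pmatrix}.
\end{equation}

Since $J^*P=0$, for $\phi\in\mathcal H$ the function $e^{\theta/2}P\phi$ lies in the left Hardy space, and its value at $u$ is $(P\sn_u,\phi)$. Taking boundary values and using \eqref{i1}, we see that $P$ has the kernel $e^{-\theta(u)/2}K(u,u')e^{-\theta(u')/2}$. By \eqref{eq:c},
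\[
e^{\theta(u)/2}k_v(u)=\frac1{u-v}-(c_u,\A Re_v),\qquad e^{\theta(u)/2}k_{-v}(u)=(c_u,Re_v).
\]
Also $(k_{\pm v},k_{\pm v'})=-(e_v,\A Re_{v'})$ and $(k_v,k_{-v'})=(e_v,Re_{v'})$. By \eqref{i2}--\eqref{i5}, these formulas say that $e^{\theta(u)/2}k_\zeta(u)=-K(u,\zeta)$ and $(k_\zeta,k_{\zeta'})=-K(\zeta,\zeta')$ for $\zeta,\zeta'\in\Lambda$. Hence \eqref{eq:block} equals $D(z)$, and Theorem~\ref{thm:fact} is proved. \qed

\subsection{The first terms of the series}

On $\Gamma$ the weight is linear in $z$, and on $\Lambda$ we have $1/(1-\omega)=-\sum_{j\ge1}\omega^{-j}$. So $D_1$ has no constant term in $z$, and the constant term of $D_2$ comes from $\Gamma\times\Lambda$. In the part with $\Lambda_+$, take $\Gamma=i\R$, change the signs of both variables, and use \eqref{eq:refl} and $G(-u)=G(u)-2awu$. The result is
\begin{equation}\label{eq:exp}
\frac{\cF(x)}{\FG(x)}=1-W+\oint\sum_{n\ge3}D_n(z)\frac{dz}{2\pi iz},
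\end{equation}
where the circle may have any radius and
\begin{equation}\label{eq:W}
W=\int_\Gamma\int_{\Lambda_-}\frac{e^{(G-\theta)(u)}}{e^{(G-\theta)(v)}}\big(1+e^{-2aw(u-v)}\big)\big(K(u,v)^2-K(u,u)K(v,v)\big)\dm v\dm u .
\end{equation}

We record some elementary facts. Let $h_y(\zeta)=\zeta^3/3-y\zeta$. For constants $d_k$,
\begin{equation}\label{eq:shift}
\theta(u)+kG(u)=d_k-h_{y_k}(u-ka/2).
\end{equation}
For $r>0$ and $t\ge0$,
\begin{equation}\label{eq:desc}
\re h_y(r+iY)=h_y(r)-rY^2,\qquad \re h_y(-r+te^{\pm3\pi i/4})\ge h_y(-r)-|r^2-y|t+\frac{t^3}{3\sqrt2}.
\end{equation}
Let $\cB(y)=\int_0^\infty t\ai(y+t)^2dt$. For $y\ge x_0$ we have $1-\FG(y)=\cB(y)+O(\cB(y)^2)$ and $1-\FG(y)\asymp\cB(y)$. For $y\ge1$ we have $\cB(y)\asymp y^{-3/2}e^{-\frac43y^{3/2}}$.

We will compare \eqref{eq:D} with a \emph{model series} with parameter $y$. Its contours are a vertical line in the right half-plane and a wedge in the left half-plane. They carry the weights $-se^{h_y}$ and $-s^{-1}e^{-h_y}$, for some $s\ne0$. Its kernel $K_0$ is symmetric, equals $-1/(u-v)$ for $u$ on the line and $v$ on the wedge, and vanishes on the diagonal blocks. Writing $1/(u-v)=\int_0^\infty e^{-t(u-v)}dt$ turns this series into the Airy determinant. So its sum is $\FG(y)$, and its first three terms are $1$, $0$ and $-\cB(y)$.

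\section{Small time limit}\label{sec:small}

In this section $a$ is large and $x_0\le x\le a^2/2$. Constants depend only on $x_0$. Put
\[
h=h_{y_{-1}},\quad r=\max(y_{-1},1)^{1/2},\quad b=\max(x,4)^{1/2},\quad v_0=-\frac a2-r,\quad u_*=-\frac a2+r .
\]
Then $x\le r^2\le3a^2/4$, $b\le2r$ and $r^2-y_{-1}=O(1)$.

\subsection{Asymptotic analysis of the Fredholm determinant}

\begin{lem}\label{lem:rem}
The integral in \eqref{eq:exp} equals $\FG(y_{-1})-1+\cB(y_{-1})+O(a^{-1}e^{-27r^3/16})$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the line $\re u=(r-a)/2$, on which $\re u\le-a/15$. Choose $|z|=e^{d_{-1}-5r^3/48}$ and set $\eta=e^{-9r^3/16}$. We have $h(r/2)=-\frac{11}{24}r^3+O(1)$ and $h(-r)=\frac23r^3+O(1)$. By \eqref{eq:shift} and \eqref{eq:desc},
\[
\int_\Gamma|\omega e^{-\theta}||du|+\int_{\Lambda_-}|e^\theta/\omega||dv|\le C\eta .
\]
Using $x\le r^2\le3a^2/4$,
\[
\log|\omega(v_0)|=\theta(v_0)+\tfrac9{16}r^3+O(1)\ge\tfrac1{24}a^3+\tfrac14a^2r-\tfrac5{48}r^3-C\ge\tfrac1{24}a^3-C .
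\]
So $v_0$ is admissible. By \eqref{eq:wedge}, $\mu=-(1+O(a^{-1}))e^\theta/\omega$ on $\Lambda_-$, and $\int_\Sigma|\mu||d\zeta|\le C\eta$.

Extend $K_0$ by zero when a variable is on $\Lambda_+$. On our contours the vectors in \eqref{i1}--\eqref{i5} have norm $O(a^{-1/2})$. Hence $K=K_0+O(a^{-1})$ on $\Sigma^2$, and $|K_0|\le1$. By multilinearity and Hadamard's inequality, $D_n$ differs from the $n$th term of the model series with parameter $y_{-1}$ by at most $a^{-1}(C\eta)^nn^{n/2}/n!$. Summing over $n\ge3$ proves the lemma.
\end{proof}

\subsection{Asymptotic analysis of the double integral}

\begin{lem}\label{lem:W}
We have $W=H_0\big(\cB(y_{-1})+\cB(y_1)\big)+O\big(a^{-1}e^{-b^3/9}\cB(y_{-1})\big)$.
\end{lem}

\begin{proof}
\emph{Bounds on $f$ and $g$.} Let $\varepsilon=e^{-2b^3/3}$. The Airy integral along $\re u=-b$ gives $|\sa(t)|+|\sa'(t)|/b\le C\varepsilon e^{-bt}$. Since $\sq=\sa+\A(\A\sq)$ and $\|\sq\|\le C$,
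\begin{equation}\label{eq:qb}
|\sq(t)|+|\A\sq(t)|+|\sq'(t)|/b\le C\varepsilon e^{-bt}.
\end{equation}
If $u_*>0$, then $u_*^2+au_*\le x\le a^2/2$, which forces $u_*\le0.52b$. Also $u_*\le0.43r$.

Write $u=X+iY$. We claim that for $X\le\max(u_*,0)$ and $0\le j\le3$,
\[
|\partial_u^j(f-1)|+\varepsilon|\partial_u^jg|\le Ce^{-b^3/8}(1+|X|)^{-1-j}(1+|Y|)^6e^{X_+Y^2}.
\]
For $X\le-1$ this follows from \eqref{eq:qb} and $|\partial_u^jc_u|\le j!|X|^{-1-j}$. For $X\ge-1$ use \eqref{eq:refl}. There $\tf(\pm u)-1$, $\tg(\pm u)$ and their derivatives are $O(\varepsilon)$, and
\[
\varepsilon|e^{\theta(u)}|=\varepsilon e^{\theta(X)+XY^2}\le Ce^{-b^3/7}e^{X_+Y^2}.
\]
Powers of $b$ are absorbed by changing $1/7$ to $1/8$. This proves the claim.

Let $N_0=f^2-q(g'f-f'g)$, where primes denote $\partial_u$. Then $N_0(-w)=H_0$. With $m=e^{-b^3/8}(1+|Y|)^{12}e^{2X_+Y^2}$, the claim gives, for $j\le2$,
\begin{equation}\label{eq:N0}
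|\partial_u^j(N_0-1)|\le Cm(1+|X|)^{-1-j},\qquad \varepsilon|g'f-f'g|\le Cm(1+|X|)^{-2}.
\end{equation}

\emph{The saddle point contours.} These bounds and $u_*\le0.43r$ allow us to deform the contours in \eqref{eq:W} to the lines $u=u_*+iY$ and $v=v_0+iY'$. Put
\[
N(u,v)=\big(f(u)\tf(v)+g(u)\tg(v)\big)^2-(u-v)^2K(u,u)K(v,v).
\]
Then
\begin{equation}\label{eq:W2}
W=\frac{e^{2h(r)}}{16\pi^2r^2}\iint e^{-r(Y^2+Y'^2)}\Psi(Y,Y')N(u,v)\,dY\,dY',
\end{equation}
where
\[
\Psi=e^{i(r^2-y_{-1})(Y-Y')-i(Y^3-Y'^3)/3}\,\frac{4r^2}{(u-v)^2}\big(1+e^{-2aw(u-v)}\big).
\]
The function $\Psi$ is bounded. Since $2awe^{-4awr}\le1$, we also have $\Psi-\Psi(0,0)=O(|Y|+|Y'|)$. Note that $e^{2h(r)}r^{-3}\asymp\cB(y_{-1})$. If $N$ is replaced by $1$, then \eqref{eq:W2} equals $\cB(y_{-1})+\cB(y_1)$, because $(u-v)^{-2}=\int_0^\infty te^{-t(u-v)}dt$ and $y_1=y_{-1}+2aw$.

By \eqref{eq:qb}, $\tf(v)-1$ and $\tg(v)$ are $O(\varepsilon/a)$, and
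\[
K(v,v)=\tg'\tf-\tf'\tg=qv^{-2}+O(b\varepsilon a^{-3}).
\]
Hence $(u-v)^2K(v,v)=q+O\big(a^{-1}\varepsilon(b+|u_*|)(1+|Y|+|Y'|)^2\big)$. Combining this with \eqref{eq:N0} and Taylor's formula,
\[
N(u,v)=N_0(u_*)+iYN_0'(u_*)+O\Big(\frac{mY^2}{1+|u_*|}+\frac{bm(1+|Y|+|Y'|)^2}{a}\Big).
\]
Insert this in \eqref{eq:W2}. The factor $e^{2X_+Y^2}\le e^{0.86rY^2}$ in $m$ is dominated by the Gaussian, and the term $iY\Psi(0,0)$ integrates to zero. Since $r(1+|u_*|)\ge r-u_*=a/2$, we obtain
\[
W=N_0(u_*)\big(\cB(y_{-1})+\cB(y_1)\big)+O\big(a^{-1}be^{-b^3/8}\cB(y_{-1})\big).
\]

\emph{Replacing $u_*$ by $-w$.} We have $a(u_*+w)=x-u_*^2+r^2-y_{-1}$, so $|u_*+w|\le C(b^2+u_*^2)/a$. If $u_*\le0$, the same identity gives $w\ge|u_*|/2-C/a$. Then $1+|X|\ge c(1+|u_*|)$ for all $X$ between $u_*$ and $-w$. If $u_*>0$, then $u_*\le b$. In both cases \eqref{eq:N0} with $j=1$ gives $|N_0(u_*)-N_0(-w)|\le Ca^{-1}b^2e^{-b^3/8}$.
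\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $x\le a^2/2$ and large $a$}\label{sec:complete}

Write $F_\pm=\FG(y_{\pm1})$ and $\cB_\pm=\cB(y_{\pm1})$, so that $\cB_+\le\cB_-$. Since $27/16>4/3$, equation \eqref{eq:exp} and the two lemmas give
\[
1-\frac{\cF(x)}{\FG(x)}=H_0(\cB_-+\cB_+)+(1-F_--\cB_-)+O(a^{-1}e^{-cb^3}\cB_-).
\]
The explicit terms differ from $H_0(1-F_-F_+)$ by $O\big((1-H_0)\cB_-^2+\cB_+\cB_-\big)$.

Now $y_1\ge x+a^2/4$. Moreover, either $w\ge a/8$ or $y_{-1}\ge x_0+a^2/8$. By \eqref{eq:Hb}, both $\cB_+$ and $(1-H_0)\cB_-$ are therefore $O(a^{-1}e^{-cb^3})$. Finally $H_0(1-F_-F_+)\ge c\cB_-$, so \eqref{eq:main} follows in this range.

\section{Right tail estimate}\label{sec:right}

For $x\ge a^2/2$ we work directly with \eqref{eq:T}. As in \cite[Section 6]{BLS}, we expand the kernels in powers of $z$. A different radius of the circle gives a uniform and smaller error.

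\begin{prop}\label{prop:right}
For every $\tau_0>0$ there are $x_*,c>0$ such that
\[
1-\cF(x)=\sum_{k\in\mb Z}\cB(y_k)+O\big(e^{-cax}\cB(y_{-1})\big)
\]
uniformly for $\tau\le\tau_0$, $0\le\gamma\le1/2$ and $x\ge\max(x_*,a^2/2)$.
\end{prop}

\begin{proof}
Let $b=\sqrt x$, $r=\sqrt{y_{-1}}$, $v_0=-a/2-r$, $u_*=-a/2+r$ and $\varepsilon=e^{\theta(-b)}=e^{-2b^3/3}$. Then $b\le r\le\sqrt{3/2}\,b$ and $u_*\ge b/4$. Choose
\[
|z|=\varepsilon^{-1}e^{(\theta-G)(v_0)} .
\]
By \eqref{eq:shift}, $(\theta-G)(v_0)=(\theta-G)(u_*)-\frac43r^3$. Since $\theta(u_*)\le\theta(b)$ and $G(u_*)\ge ax/32$, we get the first of the bounds
\begin{equation}\label{eq:zb}
|z|\varepsilon^2\le e^{-4r^3/3}e^{-ax/32},\qquad \varepsilon^4\le e^{-4r^3/3}e^{-b^3/5}.
\end{equation}
The second follows from $r^2\le3b^2/2$. In particular $|z|\le e^{-ax/32}$.

Put $d=-b-v_0\in[a/2,r]$. Then
\[
\log|\omega(-b)|=-rd^2+\tfrac13d^3\le-\tfrac16ra^2,\qquad \log|\omega(v_0)|=bd^2+\tfrac13d^3\ge\tfrac14ba^2 .
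\]
Also $r^2=b^2+a(a/4-w)\le(b+a/2-2w)^2$. This means $u_*+w\le b-w$, so $|\omega(u_*)|\le|\omega(-b)|$. Thus, for large $x_*$, we have $|\omega|\le1/2$ on $l_-=-b+i\R$ and $l_+=u_*+i\R$, and $|\omega|\ge2$ on $\Lambda$.

In the integral over $l_+$ in \eqref{eq:T}, write $1/\varphi=1+\omega/\varphi$ and move the first part to $b+i\R$. By \eqref{eq:desc} and \eqref{eq:wedge}, each of the following has $L^1$ norm $O(\varepsilon)$:
\[
e^\theta\text{ on }l_-,\qquad e^{-\theta}\text{ on }b+i\R,\qquad \omega e^{-\theta}\text{ on }l_+,\qquad e^{\pm\theta}/\omega\text{ on }\Lambda_\mp .
\]
These contours are at distance at least $b/4$ from $-w+i\R$, so $\varphi_\mp=1+O(|z|)$ on them.

Let $T^0_\mp$ be defined as $T_\mp$ with $\varphi_\mp$ replaced by $1$. Each kernel is an integral of rank one operators, so the trace norms satisfy $\|T_\mp\|_1\le C\varepsilon$ and $\|T_\mp-T_\mp^0\|_1\le C|z|\varepsilon$. Since $\cE(z)=1+O(x|z|)$,
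\[
\cE(z)\det(\I-T_+T_-)=\cE(z)-\Tr T_+^0T_-^0+O(x|z|\varepsilon^2+\varepsilon^4).
\]
The mean of $\cE$ over the circle is $1$. Expanding $1/\varphi$ in geometric series and using \eqref{eq:shift},
\[
T_\mp^0(t,t')=\sum_{k\in\mb Z}\big(z^ke^{d_k+ka(t+t')/2}\big)^{\pm1}\ai(y_k+t+t'),
\]
with convergence in trace norm. So the mean of $\Tr T_+^0T_-^0$ is $\sum_k\cB(y_k)$. The error is controlled by \eqref{eq:zb}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Consider the range of Proposition~\ref{prop:right}. We have $1-\FG(x)=\cB(y_0)+O(\varepsilon^4)$, and $y_k-y_{-1}\ge|k|a^2/4$ for $|k|\ge2$. Therefore
\[
\FG(x)-\cF(x)=\big(\cB(y_{-1})+\cB(y_1)\big)\big(1+O(e^{-ca^2\sqrt x})\big).
\]
By \eqref{eq:Hb}, $H(x,w)(1-\FG(y_{-1})\FG(y_1))$ has the same form. This gives \eqref{eq:main} in this range.

The parameters covered neither here nor in Section~\ref{sec:complete} have $x$ bounded and $\tau$ bounded away from $0$. For them the main term in \eqref{eq:main} is bounded below, and the statement holds after enlarging the constant.
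\end{proof}

\section{Left tail}\label{sec:left}

In this section $\gamma\in[0,1/2)$ is fixed, $a\to\infty$, and $x=-\sigma a^2$ with $0\le\sigma\le1$. Put $\varrho=g/f$, $\tilde\varrho=\tg/\tf$ and $\Theta(u)=\frac13(u^2-2x)^{3/2}$, with the principal branch.

\subsection{Asymptotics of the Painlev\'e II functions}

\begin{lem}\label{lem:wkb}
Fix $\delta>0$. Let $s=(u^2+4q^2)^{1/2}$ and $\varrho_*=2q/(s-u)$. Uniformly for $\re u\le-\delta a$ and $0\le\sigma\le1$,
\[
\tilde\varrho=\varrho_*+O(a^{-2}),\qquad \log\tf^2=\Theta-\theta+O(1),\qquad \tfrac12\le|f\tf|\le C .
\]
\end{lem}

\begin{proof}
Let the parameter run over $t\in[x,\infty)$, where $q\le Ca$. By \eqref{eq:ode},
\[
-\partial_t\tilde\varrho=q(1-\tilde\varrho^2)+u\tilde\varrho ,
\]
and $\varrho_*$ is a zero of the right side. We have $\re s\ge\delta a$ and $\re\varrho_*>0$. The real part of $q(\varrho_*^{-1}-\varrho_*)=-u$ then gives $|\varrho_*|\le1-c$. Also $\partial_t\varrho_*=q'(1-\varrho_*^2)/s$.

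The difference $\Delta=\tilde\varrho-\varrho_*$ vanishes at $+\infty$ and satisfies $\partial_t\Delta=s\Delta+q\Delta^2-\partial_t\varrho_*$. As long as $q|\Delta|\le\delta a/2$, we have
\[
-\partial_t|\Delta|\le-\tfrac12\delta a|\Delta|+C|q'|/a .
\]
Since $q'$ is bounded, this gives $|\Delta|\le Ca^{-2}$, so the condition persists down to $t=x$. Integrating the inequality gives $\int_x^\infty|\Delta|\le C/a$. Hence
\[
\log\tf^2=2\int_x^\infty q\tilde\varrho\,dt=\int_x^\infty(u+s)\,dt+O(1)=\int_x^0\big(u+(u^2-2t)^{1/2}\big)dt+O(1).
\]
The last step uses that $4q(t)^2-2\max(-t,0)$ is integrable. The final integral equals $\Theta-\theta$. The bounds on $f\tf$ follow from $f\tf(1+\varrho\tilde\varrho)=1$, $|\varrho|\le1$ and $|\tilde\varrho|\le1-c/2$.
\end{proof}

Divide $\Phi$ by $1/\tf(u)$ on $\Gamma$ and by $\tf(v)$ at $\pm v\in\Lambda_\mp$, and multiply $\mu$ by the squares of these factors. This does not change $D_n$. Suppose that $\Gamma$ lies in $\re u\le-\delta a$ and that $|\omega(v_0)|\to\infty$. By the lemma the new $\Phi$ is bounded and analytic. So the new kernel is $O(a^{-1})$ on the diagonal blocks and $O(|\zeta-\zeta'|^{-1})$ on the others.

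The new weights are $-ze^\Xi$ on $\Gamma$ and $-(1+o(1))z^{-1}e^{-\Xi}$ on $\Lambda_-$, where $\Xi=G-\theta-\log\tf^2$. The weight at $-v\in\Lambda_+$ is at most a constant times that at $v$. By the lemma,
\[
\Xi(-ap)=a^3\psi(p)+O(1),\qquad \psi(p)=\tfrac12(p-\tfrac\gamma2)^2-\tfrac13(p^2+2\sigma)^{3/2}.
\]
For $X$ in a compact subset of $(0,\infty)$, $Y\in\R$ and $t\ge0$,
\begin{equation}\label{eq:psi}
\begin{aligned}
\re\psi(X+iY)&\le\psi(X)-\tfrac12\psi''(X)Y^2,\\
\re\psi(X+te^{\pm\pi i/4})&\ge\psi(X)-|\psi'(X)|t+ct^3 .
\end{aligned}
\end{equation}

To see this, let $S=(p^2+2\sigma)^{1/2}$ and $U=\re S$. For $p=X+iY$ we have $\im S=XY/U$ and $X\le U\le(X^2+2\sigma)^{1/2}$. Hence, for $Y\ge0$,
\[
\partial_Y\re\psi=-Y(1-U-X^2/U)\le-Y\psi''(X).
\]
Along the rays, $\partial_t^2\re\psi=|\im(2S-2\sigma/S)|\ge2|\im S|\ge ct$. Integration gives \eqref{eq:psi}.

The function $\psi'(p)=p-\gamma/2-pS$ is strictly concave for $p>0$ and decreases with $\sigma$. Solving $\psi'=\psi''=0$ with $\lambda=p/S$ gives \eqref{eq:crit}, and the double zero is $p_c=\lambda/(1+\lambda^2)$. For $\sigma<\sigma_c$, $\psi'$ has two simple zeros $0\le p_1<p_2$. They satisfy $p_1<1/2$, $p_2>\gamma/2$ and $\psi(p_2)-\psi(p_1)=I(\sigma,\gamma)$.

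\subsection{Proof of Theorem~\ref{thm:left}(a)}

\emph{Upper bound.} Fix a small $\delta>0$. Take $\Gamma=-a(p_1+\delta)+i\R$, $v_0=-ap_2$ and
\[
|z|=e^{-a^3(\psi(p_1+\delta)+\psi(p_2))/2}.
\]
Then $|\omega(v_0)|\ge e^{\Theta(v_0)}\to\infty$. Since $\psi''\le1$, \eqref{eq:psi} shows that the new weight has total mass $O(\eta)$, where $\eta^2=e^{-a^3(I-\delta^2)}$. The kernel is bounded, so by \eqref{eq:exp} and Hadamard's inequality,
\begin{equation}\label{eq:up}
1-\frac{\cF(x)}{\FG(x)}=W+O(\eta^3),\qquad W=O(\eta^2).
\end{equation}
These bounds are uniform for $\sigma$ in compact subsets of $[0,\sigma_c)$, and $\delta$ is arbitrary.

\emph{Lower bound.} For $\sigma=0$ it follows from Corollary~\ref{cor:fixed}. Fix $\sigma>0$. By \eqref{eq:up} it suffices to show that $W=e^{-a^3(I+o(1))}$. The last factor in \eqref{eq:W} is $f(u)^2\tf(v)^2\nu(u,v)$, where
\[
\nu(u,v)=\frac{(1+\varrho(u)\tilde\varrho(v))^2}{(u-v)^2}-\varrho'(u)\tilde\varrho'(v).
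\]
Let $(u,v)=(-ap_1,-ap_2)$. By \eqref{eq:pos}, $\varrho(u)\ge0$ and $0\le\varrho'(u)\le1/(2q)$. By Lemma~\ref{lem:wkb} and Cauchy's estimate, $\tilde\varrho(v)\ge-o(1)$ and
\[
\tilde\varrho'(v)=\frac{2q}{s(s-v)}+O(a^{-3})\le\frac q{v^2}+O(a^{-3}).
\]
Since $|u-v|\le|v|$, we get $\nu(u,v)\ge(\frac12-o(1))v^{-2}\ge ca^{-2}$.

Consider the analytic functions
\[
\psi_{1,a}(p)=a^{-3}(G-\theta+\log f^2)(-ap),\qquad \psi_{2,a}(p)=a^{-3}\Xi(-ap),
\]
which are real on the real axis. By Lemma~\ref{lem:wkb} both converge to $\psi$, uniformly on $\re p\ge\delta$ for each $\delta>0$. If $\gamma>0$, this covers neighborhoods of $p_1$ and $p_2$, and $a^2\nu$ is bounded there.

If $\gamma=0$, then $p_1=0$ and we need the same facts near the origin. For complex $|u|<q(x)/2$, the disc $|\varrho-1|\le1/2$ is forward invariant under \eqref{eq:ric} on $(-\infty,x]$. Take the solution that equals $1$ at time $T$, and let $T\to-\infty$. For real $u<0$ it converges to $g/f$, since the difference of two nonnegative solutions decays at rate at least $|u|$. By Vitali's theorem, $g/f$ is analytic and bounded on $|u|<q(x)/2$. As $f$ and $g$ have no common zero, $f$ does not vanish there. Gronwall's inequality for \eqref{eq:ode} on $[x,0]$ gives $\log|f|\le Ca^3$ on this disc. Since $q(x)\ge ca$, Vitali's theorem now gives $\psi_{1,a}\to\psi$ near $0$.

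In both cases $\psi_{j,a}$ has a real nondegenerate critical point $p_{j,a}\to p_j$. Deform the two contours locally so that they pass vertically through these points. By \eqref{eq:psi}, if $\delta$ is small, the remaining parts contribute exponentially less. The factor $1+e^{-2aw(u-v)}$ tends uniformly to $1$ if $\gamma>0$, and equals $2$ if $\gamma=0$. Laplace's method gives
\[
W\asymp a^{-3}e^{a^3(\psi_{1,a}(p_{1,a})-\psi_{2,a}(p_{2,a}))}=e^{-a^3(I+o(1))},
\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:left}(b)}

Here $\sigma=\sigma_c-ya^{-2}$ and $\gamma/2<p_c<1/2$. Let $u_c=-ap_c$, and take
\[
\Gamma=u_c+1+i\R,\qquad v_0=u_c-1,\qquad |z|=e^{-\Xi(u_c)} .
\]
Then $\log|\omega(v_0)|=\Theta(v_0)+O(1)\to\infty$.

The functions $\Xi-G+\Theta$, $\varrho$ and $\tilde\varrho$ are bounded and analytic within distance $ca$ of $u_c$. So they vary by $O(a^{-1})$ on bounded sets around $u_c$. Taylor expansion of $G-\Theta$ gives, locally uniformly in $\zeta$,
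\[
\Xi(u_c+\zeta)-\Xi(u_c)\to\frac{\kappa\zeta^3}3-\lambda y\zeta,\qquad \kappa=-\tfrac12\psi'''(p_c)\big|_{\sigma=\sigma_c}=\tfrac12\lambda(3-\lambda^2).
\]
On $\Gamma\times\Lambda_-$ the normalized kernel is
\[
-\frac{1+\varrho(u)\tilde\varrho(v)}{1+\varrho(u)\tilde\varrho(u)}\,\frac1{u-v}.
\]
It is bounded and converges to $-1/(u-v)$. All other blocks are $O(a^{-1})$.

Since $a\psi''(p_c-1/a)\to2\kappa$ and $a^2\psi'(p_c+1/a)=O(1)$, \eqref{eq:psi} dominates the weights by $Ce^{-c|\zeta|^2}$. By dominated convergence, $D(z)$ tends, uniformly on the circle, to a series that the substitution $\zeta\mapsto\kappa^{-1/3}\zeta$ turns into the model series with parameter $\lambda\kappa^{-1/3}y$. Its sum is $\FG(\lambda\kappa^{-1/3}y)$, as claimed. \qed

\subsection{Proof of Corollary~\ref{cor:kol}}

The lower bound follows from Corollary~\ref{cor:fixed}. For the upper bound fix $\sigma_1\in(0,\sigma_c)$. On $x\ge0$, Theorem~\ref{thm:main} bounds $|\cF-\FG|$ by $Ce^{-a^3I(0,\gamma)}$. On $-\sigma_1a^2\le x\le0$, Theorem~\ref{thm:left}(a) bounds it by $e^{-a^3(I(\sigma_1,\gamma)+o(1))}$. For $x\le-\sigma_1a^2$, monotonicity shows that both distribution functions are at most $2\FG(-\sigma_1a^2)\le e^{-ca^6}$. Letting $\sigma_1\downarrow0$ finishes the proof. \qed

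\begin{thebibliography}{99}
\bibitem{ACS} A.~Aggarwal, I.~Corwin and D.~Schmid, Periodic directed landscape, arXiv:2607.18104.
\bibitem{Ba} J.~Baik, Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices, \emph{Duke Math. J.} 133 (2006).
\bibitem{BLL} J.~Baik, Y.~Liao and Z.~Liu, Periodic KPZ fixed point with general initial conditions, arXiv:2603.01964.
\bibitem{BL14} J.~Baik and Z.~Liu, Discrete Toeplitz/Hankel determinants and the width of non-intersecting processes, \emph{Int. Math. Res. Not.} (2014), arXiv:1212.4467.
\bibitem{BL16} J.~Baik and Z.~Liu, TASEP on a ring in sub-relaxation time scale, \emph{J. Stat. Phys.} 165 (2016), arXiv:1608.08263.
\bibitem{BL18} J.~Baik and Z.~Liu, Fluctuations of TASEP on a ring in relaxation time scale, \emph{Comm. Pure Appl. Math.} 71 (2018), arXiv:1605.07102.
\bibitem{BLS} J.~Baik, Z.~Liu and G.~L.~F.~Silva, Limiting one-point distribution of periodic TASEP, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), arXiv:2008.07024.
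\bibitem{BR} J.~Baik and E.~M.~Rains, Limiting distributions for a polynuclear growth model with external sources, \emph{J. Stat. Phys.} 100 (2000).
\bibitem{BO} A.~Borodin and A.~Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} 37 (2000).
\bibitem{Bo} A.~B\"ottcher, On the determinant formulas by Borodin, Okounkov, Baik, Deift and Rains, \emph{Oper. Theory Adv. Appl.} 135 (2002).
\bibitem{Eh} T.~Ehrhardt, A generalization of Pincus' formula and Toeplitz operator determinants, \emph{Arch. Math.} 80 (2003).
\bibitem{HM} S.~P.~Hastings and J.~B.~McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980).
\bibitem{MR} K.~Matetski and D.~Remenik, KPZ fluctuations of periodic TASEP, arXiv:2612.51153.
\bibitem{Pr} S.~Prolhac, Finite-time fluctuations for the totally asymmetric exclusion process, \emph{Phys. Rev. Lett.} 116 (2016), arXiv:1511.04064.
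\bibitem{TW} C.~A.~Tracy and H.~Widom, Level-spacing distributions and the Airy kernel, \emph{Comm. Math. Phys.} 159 (1994).
\end{thebibliography}

\end{document}
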